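\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Om}{\Omega}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\hoch}{\mathscr H}
\newcommand{\cohoch}{\widehat{\mathscr H}}
\newcommand{\X}{\mathscr X}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ff}{\mathbb F}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\ltop}{\lambda^{top}}
\newcommand{\m}{\mathsf m}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\rth}{$r^{\text{th}}$}

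\begin{document}
\title{Algebraic power maps beyond double suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hess constructed power maps on the coHochschild complex of a coalgebra whose cobar construction is a cocommutative Hopf algebra, and showed that for double suspensions they model iteration of free loops. We determine how far this extends. For any connected space, and any cocommutative model over a commutative ring $R$ of the chain Hopf algebra of its loop group, the algebraic $r^{\text{th}}$-power map models the topological one if $r$ is odd or $2$ is invertible in $R$. For every other pair $(R,r)$ this statement is false.

We also compute the power maps on the mod $p$ homology of the free loops on the suspension of any connected space. They are the algebraic power maps if $p\geq 5$. For $p=2,3$ there is one further term, built from a Steenrod operation, which cannot in general be removed by a change of basis. In particular, a mod $2$ extension announced by Hess fails for $\Sigma(\mathbb RP^1\vee\mathbb RP^2\vee\mathbb RP^2)$.
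\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The free loop space $\LL X$ of a connected space $X$ carries, for each $r\geq1$, the \rth-power map
$$\ltop_r:\LL X\to\LL X,\qquad \ltop_r(\ell)(z)=\ell(z^r).$$
It preserves the subspace $\Om X$ of based loops. Over a field, its effect on the Hopf algebra $H_*(\Om X)$ is the convolution power $\lambda_r=\mu^{(r)}\psi^{(r)}$, the iterated comultiplication followed by the iterated multiplication. The chains on $\LL X$ are modelled by the Hochschild complex of the chains on $\Om X$, and on the Hochschild complex of a \emph{cocommutative} chain Hopf algebra the map $\lambda_r$ has an explicit extension $\tl_r$. This paper is about when $\tl_r$ is a model of $\ltop_r$.

\subsection{History}
Rationally, $\ltop_r$ is modelled by the Adams operation on the Hochschild complex of a commutative cochain algebra \cite{bfg}, \cite{vigue}. B\"okstedt, Hsiang and Madsen described $\ltop_r$ on the cyclic bar construction of a group \cite{bhm}. Berest, Ramadoss and Zhang use the corresponding operations for cocommutative Hopf algebras in rational string topology \cite{brz}. For a suspension, the additive structure of $H_*(\LL X)$ is known from \cite{carlsson-cohen}, and the cohomology ring from \cite{menichi}.

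Following her work on the squaring map \cite{hess-tc}, Hess defined $\tl_r$ on the coHochschild complex $\cohoch(C)$ of any \emph{balanced} Hirsch coalgebra $C$, that is, one for which $\Om C$ is a cocommutative bialgebra \cite[Corollary 4.2]{hess}. Her main result \cite[Theorem 5.1]{hess} is that, if $K$ is a simplicial double suspension, there is a comparison map $\zeta:\cohoch(C_*K)\to S_*\LL|K|$ with $\zeta\tl_r\simeq\ltop_r\zeta$ for all $r$. In that case $\tl_r$ reduces to $\Id\otimes\lambda_r$. She also announced an extension over $\ff_2$, covering suspensions of wedges of truncated real projective spaces \cite[Remark 5.3]{hess}.

\subsection{Summary of results}
We first remove the suspension hypothesis, as well as simple connectivity. If $r$ is odd or $2$ is invertible in the ground ring $R$, then $\tl_r$ models $\ltop_r$ for every cocommutative model of the chain Hopf algebra of $\Om X$ (Theorem \ref{thm:main}). For these $(R,r)$, Hess's theorem therefore holds for every reduced simplicial set for which her map is defined (Corollary \ref{cor:balanced}). For the same $(R,r)$, and with no cocommutativity assumption, the chain Hopf algebra of $\Om X$ determines the \rth-power map on the chains of $\LL X$. The condition on $(R,r)$ is necessary for both statements (Corollary \ref{cor:sharp}).

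The argument for odd $r$ compares two symmetries of one monoidal groupoid. It has a precedent in the theorem of Meir and Szymik \cite{meir-szymik} that monoidal equivalences between representation categories of finite groups preserve the odd Adams operations, but not always the second.

We next consider $X=\Sigma Y$ for an arbitrary connected $Y$. If the reduced diagonal on the chains of $Y$ is null-homotopic, then $\Id\otimes\lambda_r$ is a model for all $r$ over any ring (Theorem \ref{thm:primitive}). This includes the simply connected double suspensions. In general no cocommutative chain model is given, but we can form $\tl_r$ for the Hopf algebra $H_*(\Om X;\ff_p)$. We prove that, on $H_*(\LL X;\ff_p)$,
$$\ltop_r=\begin{cases}\tl_r&\text{if } p\geq5\text{ or }p\nmid r,\\ \tl_r+\kappa\,\tl_{r/p}&\text{if }p\in\{2,3\}\text{ and }p\mid r\end{cases}$$
(Theorem \ref{thm:field}). The map $\kappa$ is given explicitly in terms of $p^{\text{th}}$ powers and of the operation $Sq^{n-1}$, respectively $\beta P^{(n-1)/2}$, on $H^n(Y)$. Theorem \ref{thm:integral} is an integral version.

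Finally, for $p=2$ and $p=3$ we exhibit suspensions for which $\ltop_p$ and $\tl_p$ have different ranks (Theorem \ref{thm:counter}). Hess's formula thus computes the power maps of all simply connected suspensions over a field exactly when the characteristic is neither $2$ nor $3$. The examples also disprove the announced extension over $\ff_2$ (Corollary \ref{cor:symmetric}).

\subsection{Notation and conventions}
\begin{itemize}
\item $R$ is a commutative ring. Chain complexes are non-negatively graded and degreewise projective, and $\simeq$ between maps means chain homotopic. We often suppress Koszul signs. The suspension of a complex is denoted $s$, and the symmetry of the tensor product $\tau$.
\item Chain algebras are unital. We use their usual homotopy theory, with quasi-isomorphisms as weak equivalences \cite{schwede-shipley}. For a group $\Gamma$, we write $[A,B]_\Gamma$ for morphisms in the homotopy category of chain algebras with $\Gamma$-action, the action on $A$ always being trivial.
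\item On $A^{\otimes r}$ we put $\rho(a^1\otimes\cdots\otimes a^r)=\pm a^2\otimes\cdots\otimes a^r\otimes a^1$ and $N=1+\rho+\cdots+\rho^{r-1}$. Both $\zz$ and $\zz/r$ act through $\rho$.
\item $C_*$ and $S_*$ denote normalized simplicial and singular chains, $\mathsf E$ the reduced simplicial suspension, and $\mathsf G$ the Kan loop group. For a simplicial group $G$, the shuffle map $\nabla$ and the Alexander--Whitney map make $C_*G$ a chain bialgebra. We write $\ltop_r$ also for the maps it induces on chains and homology.
\end{itemize}

\section{Power maps from cyclic diagonals}

In this section we obtain the algebraic and the topological power maps from a single construction, a form of the edgewise subdivision argument of \cite{bhm}. We then make the construction explicit for tensor algebras.

\subsection{Cyclic diagonals}
Let $\sigma$ be an automorphism of a chain algebra $B$. Let $\mathsf Z(B,\sigma)$ be the simplicial chain complex with $\mathsf Z_n=B^{\otimes n}\otimes B$ and
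$$d_0(a_1,\dots,a_n,b)=\pm\big(a_2,\dots,a_n,b\,\sigma(a_1)\big).$$
The other faces multiply adjacent entries, and the degeneracies insert a $1$ before an entry. Its normalized total complex $\hoch(B,\sigma)$ is the Hochschild complex of $B$ with twisted coefficients, and $\hoch(B)=\hoch(B,\Id)$. The functor $\hoch$ preserves quasi-isomorphisms.

For $B=A^{\otimes r}$, write $a_i=a_i^1\otimes\cdots\otimes a_i^r$, $b=b^1\otimes\cdots\otimes b^r$ and $a^j=a_1^j\cdots a_n^j$. The formula
$$\m(a_1,\dots,a_n,b)=\pm(a_1^1,\dots,a_n^1,\;b^1a^2b^2\cdots a^rb^r)$$
defines a simplicial map $\m:\mathsf Z(A^{\otimes r},\rho)\to\mathsf Z(A,\Id)$. Indeed, $d_0$ replaces $b^j$ by $b^ja_1^{j+1}$, with $j$ read modulo $r$, so $\m d_0=d_0\m$, and the other identities are immediate. These definitions make sense for monoids in any symmetric monoidal category.

\begin{defn}
A \emph{cyclic diagonal} on a chain algebra $A$ is an element $\vartheta\in[A,A^{\otimes r}]_\zz$. Its \emph{power map} is the chain homotopy class
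$$\Lambda(\vartheta):\hoch(A)\xrightarrow{\hoch(\vartheta)}\hoch(A^{\otimes r},\rho)\xrightarrow{\m}\hoch(A).$$
\end{defn}

An equivalence of algebras that respects cyclic diagonals clearly respects their power maps.

\begin{ex}\label{ex:cocomm}
If $(H,\psi)$ is a cocommutative chain bialgebra, then $\psi^{(r)}$ is a cyclic diagonal, and we put $\tl_r=\m\circ\hoch(\psi^{(r)})$. Regard $H$ as a monoid in the cartesian category of cocommutative coalgebras. On generalized elements, $\tl_r$ is then
\begin{equation}\label{eqn:group}
(a_1,\dots,a_n,b)\mapsto\big(a_1,\dots,a_n,b(ab)^{r-1}\big),\qquad a=a_1\cdots a_n.
\end{equation}
In particular $\tl_r\tl_{r'}=\tl_{rr'}$.
\end{ex}

Let $G$ be a simplicial group with classifying space $X$. There is an equivalence $|\mathsf Z(G,\Id)|\to\LL X$ over $X$, under which (\ref{eqn:group}) corresponds to $\ltop_r$ up to homotopy (\cite[proof of Proposition 2.6]{bhm}, \cite[Corollary 5.8]{hess}). Together with the shuffle map, it gives a quasi-isomorphism
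$$\theta:\hoch(C_*G)\to S_*\LL X.$$
We also write $\theta$ for its composite with the equivalence induced by any given equivalence of algebras $A\simeq C_*G$.

\begin{prop}\label{prop:group}
Let $\vartheta_G$ be the cyclic diagonal given by the equivariant algebra maps
$$C_*G\xrightarrow{\ \Delta_*\ }C_*(G^r)\xleftarrow[\simeq]{\ \nabla\ }(C_*G)^{\otimes r}.$$
Then $\theta\Lambda(\vartheta_G)\simeq\ltop_r\theta$.
\end{prop}

\begin{proof}
Write $C_{**}$ for the total chain complex of a bisimplicial set. Since $\nabla$ is associative and symmetric, the shuffle maps form a commutative diagram
$$\xymatrix@C=14pt{\hoch(C_*G)\ar[r]\ar[d]&\hoch(C_*(G^r),\rho)\ar[d]&\hoch((C_*G)^{\otimes r},\rho)\ar[l]\ar[r]^-{\m}\ar[d]&\hoch(C_*G)\ar[d]\\
C_{**}\mathsf Z(G,\Id)\ar[r]&C_{**}\mathsf Z(G^r,\rho)\ar@{=}[r]&C_{**}\mathsf Z(G^r,\rho)\ar[r]^-{\m}&C_{**}\mathsf Z(G,\Id).}$$
The lower composite is induced by (\ref{eqn:group}).
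\end{proof}

\subsection{Comparison with the coHochschild complex}
Let $\X(B,\sigma)$ be the quotient of $\hoch(B,\sigma)$ by the elements of simplicial degree at least $2$ and their boundaries. It is spanned by $B$ and by symbols $s(a,b)$, with
\begin{gather}
s(xy,b)=s(x,yb)\pm s\big(y,b\,\sigma(x)\big),\label{eqn:relation}\\
D(sz)=-s\,dz+\mu\tau(\sigma\otimes\Id)z-\mu z\qquad(z\in B\otimes B).\label{eqn:D}
\end{gather}
If $B=TW$ as a graded algebra, then $\X(B,\sigma)=B\oplus s(W\otimes B)$. In that case the quotient map is a quasi-isomorphism, since a tensor algebra has Hochschild dimension at most $1$, and we use it to identify $\hoch$ with $\X$ up to homotopy. Simplicial maps, such as $\m$ and $\tl_r$, descend to $\X$.

For $B=\Om C$, the correspondence $s(s^{-1}c,b)\leftrightarrow c\otimes b$ identifies $\X(\Om C)$ with $\cohoch(C)$. Suppose that $C$ is balanced, and write $\psi^{(r)}(s^{-1}c)=u^1\otimes\cdots\otimes u^r$ and $\psi^{(r)}b=b^1\otimes\cdots\otimes b^r$. If $u^1=w_1\cdots w_k$, with $w_j=s^{-1}c_j$, then (\ref{eqn:relation}) gives
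\begin{equation}\label{eqn:hess}
\tl_r(c\otimes b)=\sum_j\pm c_j\otimes w_{j+1}\cdots w_k\,b^1u^2b^2\cdots u^rb^r\,w_1\cdots w_{j-1}.
\end{equation}
This is Hess's map \cite[Remark 4.8]{hess}.

\subsection{Tensor algebras}\label{sec:tensor}
Let $A=TW$ be the tensor algebra on a complex $W$ of free modules. Let $F$ be the periodic resolution of $R$ over $R[\zz/r]$, with generators $e_i$ such that $de_1=(1-\rho)e_0$ and $de_2=Ne_1$. Let $F'$ be the free resolution over $R[\zz]$ with generators $e_0,e_1$ and the same formula for $de_1$. Then $T(F'\otimes W)\to A$ is a cofibrant replacement among algebras with $\zz$-action, and similarly for $F$ and $\zz/r$.

A cyclic diagonal on $A$ is therefore represented by an equivariant chain map $f:F'\otimes W\to A^{\otimes r}$. This amounts to a chain map $\delta=f(e_0\otimes-)$ and a map $h=f(e_1\otimes-)$ such that
$$dh+hd=\delta-\rho\delta.$$
We extend $\delta$ to an algebra map on $A$. Let $\pi$ denote the chain map
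$$A^{\otimes r}\otimes A^{\otimes r}\xrightarrow{\mu\tau}A^{\otimes r}\xrightarrow{\mu^{(r)}}A\hookrightarrow\X(A).$$

\begin{prop}\label{prop:formula}
The power map of $(\delta,h)$ is given on $\X(A)$ by
$$b\mapsto\mu^{(r)}\delta b,\qquad s(w,b)\mapsto\m\,s(\delta w,\delta b)+\pi(hw\otimes\delta b)\qquad(w\in W,\ b\in A).$$
\end{prop}

\begin{proof}
Consider any $(B,\sigma)$ with a chain map $\delta:W\to B$ and a map $h:W\to B$ satisfying $dh+hd=\delta-\sigma\delta$. Define $\Phi:\X(A)\to\X(B,\sigma)$ by
$$\Phi(b)=\delta b,\qquad\Phi(sz)=s(\delta\otimes\delta)z+\mu\tau(h\otimes\delta)z\qquad(z\in W\otimes A).$$
By (\ref{eqn:D}),
$$(D\Phi-\Phi D)(sz)=\mu\tau\big((\sigma\delta-\delta+dh+hd)\otimes\delta\big)z=0,$$
so $\Phi$ is a chain map. It is natural in $(B,\sigma,\delta,h)$, and it is the identity for $(A,\Id,\Id,0)$. For the universal example $B=T(F'\otimes W)$, it is thus a section of the quasi-isomorphism $\X(B,\sigma)\to\X(A)$. By naturality again, the power map is $\m\Phi$, with $\Phi$ formed for $B=A^{\otimes r}$.
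\end{proof}

\begin{lem}\label{lem:trace}
Let $f$ and $g$ be chain maps, of any degrees, with target $A^{\otimes r}$. Then $\pi(f\otimes Ng)\simeq\pi(Nf\otimes g)$. If $\rho g=g$, then $\pi\big((1-\rho)f\otimes g\big)\simeq0$.
\end{lem}

\begin{proof}
By (\ref{eqn:D}), the map $s(\Id\otimes\mu^{(r-1)})$ is a homotopy between $\mu^{(r)}\rho$ and $\mu^{(r)}$, regarded as maps to $\X(A)$. As $\rho$ is multiplicative, $\pi(\rho\otimes\rho)\simeq\pi$. Both claims follow.
\end{proof}

\section{Cocommutative models of the topological power map}

Let $X$ be the classifying space of a simplicial group $G$. A \emph{Hopf model} of $X$ is a chain bialgebra together with a zigzag of quasi-isomorphisms of chain bialgebras joining it to $C_*G$. In this section we prove the following theorem.

\begin{thm}\label{thm:main}
Suppose that $r$ is odd or that $2$ is invertible in $R$.
\begin{enumerate}
\item For every cocommutative Hopf model $H$ of $X$, the square
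$$\xymatrix{\hoch(H)\ar[r]^{\theta}_{\simeq}\ar[d]_{\tl_r}&S_*\LL X\ar[d]^{\ltop_r}\\ \hoch(H)\ar[r]^{\theta}_{\simeq}&S_*\LL X}$$
commutes up to chain homotopy.
\item If $X$ and $X'$ have a Hopf model in common, cocommutative or not, then the induced equivalence $S_*\LL X\simeq S_*\LL X'$ commutes with $\ltop_r$ up to chain homotopy.
\end{enumerate}
\end{thm}

For a reduced simplicial set $K$, we give $\Om C_*K$ the comultiplication of Baues, as described in \cite{franz}.

\begin{cor}\label{cor:balanced}
Let $K$ be a reduced simplicial set such that $C_*K$ is balanced. There is a chain map $\zeta:\cohoch(C_*K)\to S_*\LL|K|$, a quasi-isomorphism if $K$ is $1$-reduced, such that $\zeta\tl_r\simeq\ltop_r\zeta$ for all odd $r$, and for all $r$ if $2$ is invertible in $R$.
\end{cor}

\begin{proof}
The extended cobar construction $\widehat\Om C_*K$ is obtained from $\Om C_*K$ by inverting the grouplike elements associated to the $1$-simplices. It is therefore cocommutative, and it equals $\Om C_*K$ if $K$ is $1$-reduced. Szczarba's map $\widehat\Om C_*K\to C_*\mathsf GK$ is a quasi-isomorphism \cite{hess-tonks} of bialgebras \cite{franz}. Take $\zeta$ to be
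$$\cohoch(C_*K)\simeq\hoch(\Om C_*K)\to\hoch(\widehat\Om C_*K)\xrightarrow{\theta}S_*\LL|K|.\qedhere$$
\end{proof}

\subsection{Invertible exponents}
When $r$ is invertible, much less than a Hopf model is needed.

\begin{prop}\label{prop:invertible}
Suppose that $r$ is invertible in $R$. For any chain algebra $B$ with $\zz/r$-action, $[A,B]_{\zz/r}\cong[A,B^{\zz/r}]$, and the forgetful map from this set to $[A,B]$ is injective.

Consequently, for this $r$ both conclusions of Theorem \ref{thm:main} hold for any equivalence of algebras $H\simeq C_*G$ or $C_*G'\simeq C_*G$ that commutes with the comultiplications in the homotopy category of algebras.
\end{prop}

\begin{proof}
The fixed point functor is exact, so its adjunction with the trivial action functor passes to homotopy categories. This gives the isomorphism. We may assume that $A$ is cofibrant. Suppose that $f,g:A\to B^{\zz/r}$ become homotopic in $B$. Then there is an $(f,g)$-derivation $k:A\to B$ with $dk+kd=f-g$. The averaging operator $\frac1rN:B\to B^{\zz/r}$ is a chain map of $B^{\zz/r}$-bimodules, so $\frac1rNk$ is a derivation homotopy from $f$ to $g$ in $B^{\zz/r}$.

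The cyclic diagonals $\psi^{(r)}$ and $\vartheta_G$ are restrictions of $\zz/r$-equivariant classes, whose underlying classes are the iterated comultiplications. An equivalence as in the statement respects the latter, and hence the former. Now apply Proposition \ref{prop:group}.
\end{proof}

\begin{rmk}
This also gives a formula with no hypothesis on a $1$-reduced $K$. If $r$ is invertible, then the iterated comultiplication of the cofibrant algebra $\Om C_*K$ is homotopic to an algebra map $\delta$ with $\rho\delta=\delta$. For any such $\delta$, formula (\ref{eqn:hess}), with $\delta$ in place of $\psi^{(r)}$, models $\ltop_r$.
\end{rmk}

\subsection{Odd exponents}
Let $\cA$ be the $\infty$-category obtained from chain algebras by inverting the quasi-isomorphisms. Since tensor products preserve quasi-isomorphisms, $\cA$ and the localization functor are symmetric monoidal \cite[Proposition 4.1.7.4]{lurie}. By rectification of diagrams \cite[Proposition 1.3.4.25]{lurie},
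$$[A,B]_\Gamma=\pi_0\big(\Map_\cA(A,B)^{h\Gamma}\big).$$

We call a cocommutative (that is, $E_\infty$) coalgebra in $\cA$ a \emph{coherent bialgebra}. Its $r$-fold comultiplication is a point of $\Map_\cA(A,A^{\otimes r})^{h\Sigma_r}$, and so restricts to a cyclic diagonal. A cocommutative chain bialgebra is coherent, with cyclic diagonal $\psi^{(r)}$. The shuffle map makes $C_*$ a symmetric monoidal functor from simplicial groups to $\cA$. The diagonal of $G$ therefore makes $C_*G$ a coherent bialgebra, with cyclic diagonal $\vartheta_G$.

\begin{lem}\label{lem:aw}
The coassociative coalgebra in $\cA$ underlying the coherent bialgebra $C_*G$ is equivalent, over the identity of $C_*G$, to the one defined by the Alexander--Whitney comultiplication.
\end{lem}

\begin{proof}
We have two functors $U_1,U_2$ from simplicial groups to coassociative coalgebras in $\cA$. Both lift $C_*$, so both invert weak equivalences. They agree on discrete groups, where both give the group bialgebra.

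The group $G$ is the homotopy colimit of the simplicial diagram of discrete groups $n\mapsto G_n$. The functor $C_*$ preserves this colimit, because geometric realizations in $\cA$ are computed on underlying complexes \cite[Theorem 4.1.8.4 and Proposition 3.2.3.1]{lurie}. Colimits of coalgebras are computed in $\cA$, by the dual of \cite[Corollary 3.2.2.5]{lurie}. Hence $U_1(G)\simeq\operatorname{colim}_nR[G_n]\simeq U_2(G)$ over $C_*G$.
\end{proof}

The parity of $r$ enters through the next lemma, which is proved in Appendix \ref{app}.

\begin{lem}\label{lem:symmetries}
Let $c$ and $c'$ be two symmetries of the same monoidal category, and let $x$ be an object. Let $c_i$ and $c_i'$ be the resulting automorphisms of $x^{\otimes r}$ that exchange the factors $i$ and $i+1$. If $r\geq3$ is odd, then
$$c_1'\cdots c_{r-1}'=J\,(c_1\cdots c_{r-1})\,J^{-1}$$
for some $J$ in the normal subgroup of $\operatorname{Aut}(x^{\otimes r})$ generated by $c_1c_1'$.
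\end{lem}

\begin{prop}\label{prop:odd}
If $r$ is odd, the cyclic diagonal of a coherent bialgebra depends only on its underlying coassociative coalgebra in $\cA$.
\end{prop}

\begin{proof}
We may assume that $r\geq3$. Let $(A,\psi)$ be a coassociative coalgebra in $\cA$. The undercategory $\cA_{A/}$ is monoidal, the product of $f$ and $g$ being $(f\otimes g)\psi$, and the projection to $\cA$ is monoidal. A cocommutative refinement of $A$ refines both the category and the projection to symmetric monoidal ones. This is \cite[Theorem 2.2.2.4 and Remark 2.2.2.5]{lurie}, applied to $\cA^{op}$.

Let $\boldsymbol\Sigma$ be the groupoid of finite sets. Pull $\cA_{A/}$ back along the symmetric monoidal functor $\boldsymbol\Sigma\to\cA$, $S\mapsto A^{\otimes S}$. The result is the fibration
$$\coprod_n\Map_\cA(A,A^{\otimes n})_{h\Sigma_n}\longrightarrow\coprod_nB\Sigma_n.$$
The fundamental groupoid $\mathbf M$ of its total space is an ordinary monoidal groupoid over $\boldsymbol\Sigma$. Each cocommutative refinement of $A$ gives a symmetry of $\mathbf M$ lying over that of $\boldsymbol\Sigma$.

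Let $x\in\mathbf M$ be the object $\Id_A$, so that $x^{\otimes r}=\psi^{(r)}$. A cyclic diagonal is a vertical homotopy class of lifts of the loop $\rho:S^1\to B\Sigma_r$ to the total space. Each automorphism of $x^{\otimes r}$ over $\rho$ determines such a class, which is unchanged under conjugation by automorphisms over the identity. The cyclic diagonal of a cocommutative refinement is, by construction, the class determined by the action of $\rho$ on $x^{\otimes r}$ through the corresponding symmetry $c$. This action is $(c_1\cdots c_{r-1})^{-1}$.

For two refinements, $c_1c_1'$ lies over the identity of $\Sigma_r$. So does the element $J$ of Lemma \ref{lem:symmetries}, and the two cyclic diagonals are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In either part we have two coherent bialgebras. By Lemma \ref{lem:aw}, the given zigzag is an equivalence of their underlying coassociative coalgebras. For odd $r$ the theorem follows from Propositions \ref{prop:odd} and \ref{prop:group}. If $2$ is invertible, then the case $r=2$ follows from Proposition \ref{prop:invertible}. The equivalences do not depend on $r$, and both $\tl_r$ and $\ltop_r$ are multiplicative in $r$, so the general case follows.
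\end{proof}

\section{Power maps for suspensions}

Let $Y$ be a connected pointed simplicial set, $X=|\mathsf EY|$, $G=\mathsf{GE}Y$ and $W=\ker(C_*Y\to R)$. The inclusion $Y\to G$ induces a quasi-isomorphism
\begin{equation}\label{eqn:bs}
\Om C_*\mathsf EY\cong TW\xrightarrow{\ \simeq\ }C_*G
\end{equation}
by the Bott--Samelson theorem \cite{bott-samelson}. It is a map of bialgebras for the comultiplication on $TW$ that extends that of $C_*Y=R\oplus W$.

\begin{thm}\label{thm:primitive}
Suppose that the reduced diagonal $W\to W\otimes W$ is null-homotopic. Let $\lambda_r$ be the convolution power on $TW$ for which $W$ is primitive. Over any ring $R$, there is a quasi-isomorphism $\zeta:\cohoch(C_*\mathsf EY)\to S_*\LL X$ such that $\zeta(\Id\otimes\lambda_r)\simeq\ltop_r\zeta$ for all $r$.
\end{thm}

To treat general $Y$ we need two operations on mod $p$ homology. Let $M$ be a graded $\ff_p$-vector space with a homogeneous basis $\{m_i\}$. As a $\zz/p$-module, $M^{\otimes p}$ is the sum of a free module and the trivial module spanned by the $m_i^{\otimes p}$. Moreover
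\begin{equation}\label{eqn:additive}
\Big(\sum_i\alpha_im_i\Big)^{\otimes p}\equiv\sum_i\alpha_im_i^{\otimes p}\mod\im N,\qquad\im N\subset\im(1-\rho).
\end{equation}
Let $M$ be the homology of a simplicial set $L$. The equivariant zigzag $C_*L\to C_*(L^p)\leftarrow(C_*L)^{\otimes p}$ is represented by an equivariant chain map $f:F\otimes M\to M^{\otimes p}$. As $(1-\rho)f(e_0\otimes w)=0=Nf(e_1\otimes w)$, there are unique linear maps $V:M_{pn}\to M_n$ and $Q:M_{pn-1}\to M_n$, extended by zero to the other degrees, such that
\begin{equation}\label{eqn:VQ}
\begin{aligned}
f(e_0\otimes w)&\equiv(Vw)^{\otimes p}&&\mod\im N,\\
f(e_1\otimes w)&\equiv(Qw)^{\otimes p}&&\mod\im(1-\rho).
\end{aligned}
\end{equation}

By acyclic models, the zigzag is also represented by Steenrod's equivariant diagonal. Evaluating $\xi^{\otimes p}$ on (\ref{eqn:VQ}), for $\xi\in H^n(L)$, shows that the transposes of $V$ and $Q$ are, up to sign, his operations $D_0$ and $D_1$. By \cite[Chapter VII]{steenrod}, $D_0\xi=\xi^p$ and
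$$D_1\xi=\begin{cases}Sq^{n-1}\xi&\text{if }p=2,\\ \pm\beta P^{(n-1)/2}\xi&\text{if }p=3\text{ and }n\text{ is odd},\\0&\text{otherwise.}\end{cases}$$
The last case holds because, for odd $p$, $D_j\xi$ vanishes unless $j$ or $j+1$ equals $k(p-1)$ with $k\equiv n$ modulo $2$. On the homology of a simplicial group, $V$ is the Verschiebung, which respects the Hopf algebra structure. For odd $p$ it takes values in even degrees.

Suppose now only that $G$ is a simplicial group for which $H=H_*(G;R)$ is a tensor algebra $TW$ on a free graded module $W$. This is so for $G=\mathsf{GE}Y$, with $W=\widetilde H_*(Y;R)$, whenever the latter is free. Choosing cycles gives a quasi-isomorphism $H\to C_*G$. Homotopy classes of algebra maps out of $H$ are detected in homology, so this map is unique, and comultiplicative, up to homotopy. We obtain a canonical equivalence $\theta:\X(H)\to S_*\LL X$, and so a canonical splitting
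$$H_*(\LL X)\cong HH_0\oplus HH_1,\qquad HH_0=H/[H,H],\quad HH_1=\ker D\cap s(W\otimes H).$$
Since $H$ is cocommutative, $\tl_r$ is defined on $\X(H)$. It preserves both summands.

\begin{thm}\label{thm:field}
Let $R=\ff_p$, and suppose that $H=H_*(G)$ is a tensor algebra $TW$. Define $\kappa:HH_1\to HH_0$ by restricting the linear map
$$s(w,b)\mapsto\big[(Qw\cdot Vb)^p\big]\qquad(w\in W,\ b\in H),$$
and put $\kappa=0$ on $HH_0$. Then, on $H_*(\LL X)$,
$$\ltop_r=\tl_r\quad\text{if }p\nmid r,\qquad\qquad\ltop_r=\tl_r+\kappa\,\tl_{r/p}\quad\text{if }p\mid r.$$
In particular, $\ltop_r=\tl_r$ for all $r$ if $p\geq5$.
\end{thm}

Over $\mathbb Q$, the equality $\ltop_r=\tl_r$ holds for all $r$ by Proposition \ref{prop:invertible}.

\begin{thm}\label{thm:integral}
Let $R=\zz$, and suppose that $H=H_*(G)$ is a tensor algebra on a free graded abelian group. Then $\theta\tl_r\simeq\ltop_r\theta$ for all odd $r$. This holds for all $r$ if $Q$ vanishes on $H_*(G;\ff_2)$, for instance if $H$ is concentrated in even degrees.
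\end{thm}

\begin{ex}
For $X=\Sigma Y$, the operation $Q$ preserves $W=\widetilde H_*(Y;\ff_p)$. Each $s(w,1)$ is a cycle, and $\kappa\,s(w,1)=[(Qw)^p]$ is nonzero if $Qw$ is. So the canonical map $\theta$ intertwines all the power maps in homology if and only if $D_1$ vanishes on $H^*(Y;\ff_p)$.

This fails for $Y=S^1$ and $p=2$, where $\ltop_2s(x,1)=s(x,1)+x^2$. The map $\zeta$ of Theorem \ref{thm:primitive} must therefore differ from $\theta$ already for $X=S^2$.
\end{ex}

\subsection{The error term}
In each of the three theorems we have a cocommutative bialgebra $A=TW$ and a quasi-isomorphism $A\to C_*G$ that is comultiplicative up to homotopy. For Theorem \ref{thm:primitive} this is (\ref{eqn:bs}) with $W$ primitive, since the two comultiplications differ on $W$ by the reduced diagonal.

The cyclic diagonal $\vartheta_G$, transported to $A$, is the restriction of a $\zz/r$-equivariant chain map $f:F\otimes W\to A^{\otimes r}$ with $f(e_0\otimes-)\simeq\psi^{(r)}$. As $F$ is free, we may change $f$ by an equivariant homotopy so that $f(e_0\otimes-)=\psi^{(r)}$. Then $h=f(e_1\otimes-)$ is a chain map of degree $1$, and $f(e_2\otimes-)$ is a null-homotopy of $Nh$. Propositions \ref{prop:group} and \ref{prop:formula} give
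\begin{equation}\label{eqn:error}
\ltop_r\theta\simeq\theta(\tl_r+\kappa_h),\qquad \kappa_h|_A=0,\qquad\kappa_h(sz)=\pi(h\otimes\psi^{(r)})z.
\end{equation}
Thus $\kappa_h$ is the composite of the projection $\X(A)\to W\otimes A$, a chain map of degree $-1$, with $\pi(h\otimes\psi^{(r)})$.

\begin{proof}[Proof of Theorem \ref{thm:primitive}]
Let $\overline A$ be the augmentation ideal. The complex $\X(A)$ is the direct sum of the subcomplexes
$$\X_0=R\oplus s(W\otimes1),\qquad\X_+=\overline A\oplus s(W\otimes\overline A).$$
The map $\tl_r=\Id\otimes\lambda_r$ preserves both and is the identity on $\X_0$.

Define a chain map $\psi':\overline A=W\otimes A\to A^{\otimes r}$ by
$$\psi'(wb)=(w\otimes1\otimes\cdots\otimes1)\,\psi^{(r)}(b).$$
Since $w$ is primitive and $\psi^{(r)}(b)$ is invariant, $\psi^{(r)}=N\psi'$ on $\overline A$. By Lemma \ref{lem:trace}, $\pi(h\otimes N\psi')\simeq\pi(Nh\otimes\psi')\simeq0$. Hence $\ltop_r\theta\simeq\theta\tl_r$ on $\X_+$.

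Let $e:\LL X\to X$ be evaluation and $i:X\to\LL X$ the inclusion of the constant loops. Under $\theta$, the map $e_*$ is induced by the augmentation $A\to R$ on coefficients. So $e_*\theta$ is, up to homotopy, the projection to $\X_0$ followed by a quasi-isomorphism. It follows that $\theta$ maps $H_*(\X_+)$ isomorphically onto $\ker e_*$. Put $\zeta=\theta$ on $\X_+$ and $\zeta=i_*e_*\theta$ on $\X_0$. This is a quasi-isomorphism because $ei=\Id$, and it commutes with the power maps up to homotopy because $\ltop_ri=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
The case $p\nmid r$ is covered by Proposition \ref{prop:invertible}. Let $r=p$. By (\ref{eqn:VQ}), we can write
$$hw=(Qw)^{\otimes p}+(1-\rho)z,\qquad\psi^{(p)}b=(Vb)^{\otimes p}+Nz'.$$
Since $\psi^{(p)}b$ is invariant and $N(Qw)^{\otimes p}=0$, Lemma \ref{lem:trace} shows that in $HH_0$
$$\pi(hw\otimes\psi^{(p)}b)=\pi\big((Qw)^{\otimes p}\otimes(Vb)^{\otimes p}\big)=\big[(Qw\cdot Vb)^p\big].$$
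No sign occurs, because $Vb$ has even degree if $p$ is odd. So the formula for $\kappa$ is linear, and $\ltop_p=\tl_p+\kappa$ by (\ref{eqn:error}).

As $\mu^{(p)}N$ takes values in $[H,H]$, we also have
\begin{equation}\label{eqn:FV}
\tl_p[b]=[(Vb)^p]\quad\text{in }HH_0.
\end{equation}
Next, $VQ=0$. For odd $p$ this is because $Q$ takes values in odd degrees. For $p=2$ it is because odd Steenrod squares vanish on squares. Since $V$ is multiplicative, (\ref{eqn:FV}) gives $\tl_p\kappa=0$, and clearly $\kappa\kappa=0$. The formula for $p\mid r$ now follows by induction from $\ltop_r=(\tl_p+\kappa)\ltop_{r/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Here $Nh=0$, because the differentials vanish. The $\zz/r$-module $H^{\otimes r}$ is a sum of modules induced from characters of subgroups with values $\pm1$. For odd $r$ these characters are trivial, so
$$\ker N/\im(1-\rho)=H^1(\zz/r;H^{\otimes r})=0.$$
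Thus $h=(1-\rho)h'$ for some $h'$, and $\kappa_h\simeq0$ by Lemma \ref{lem:trace}.

The group $H^1(\zz/2;H^{\otimes2})$ is killed by $2$, so it injects into $H^1(\zz/2;H^{\otimes2}\otimes\ff_2)$. There the class of $hw$ is that of $(Qw)^{\otimes2}$. If $Q=0$, the same argument therefore applies to $r=2$, and multiplicativity gives all $r$.
\end{proof}

\section{Counterexamples at the primes $2$ and $3$}

In Theorem \ref{thm:primitive} the error term was absorbed by changing the comparison map. We now show that in general no such change exists.

Let $p\in\{2,3\}$ and $r=nm$, where $n>1$ is a power of $p$ and $p\nmid m$. If $p=3$, assume that $n=3$. Let $\mathbb P^k$ denote $\mathbb CP^k$; when $p=2$ it may also denote $\mathbb RP^k$. Let $Y_0$ be a connected finite complex whose reduced mod $p$ cohomology has trivial products and nontrivial $D_1$. We can take $Y_0=S^1$ or $\Sigma\mathbb CP^2$ for $p=2$, and $Y_0=S^1\cup_3e^2$ for $p=3$.

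\begin{thm}\label{thm:counter}
Let $X=\Sigma(Y_0\vee\mathbb P^k\vee\mathbb P^l)$, where $p(n-1)\leq k\leq\infty$ and $n\leq l\leq\infty$, and let $H=H_*(\Om X;\ff_p)$. In some degree, the rank of $\ltop_r$ on $H_*(\LL X;\ff_p)$ is strictly greater than the rank of $\tl_r$ on the homology of $\X(H)$.
\end{thm}

\begin{cor}\label{cor:symmetric}
Let $K=\mathsf E(\mathbb RP^1\vee\mathbb RP^2\vee\mathbb RP^2)$, where $\mathbb RP^k$ is the $k$-skeleton of the nerve of $\zz/2$. Over $\ff_2$, the coalgebra $C_*K$ is balanced, but no quasi-isomorphism $\zeta:\cohoch(C_*K)\to S_*\LL|K|$ satisfies $\zeta\tl_2\simeq\ltop_2\zeta$.
\end{cor}

\begin{proof}
The mod $2$ chains on the wedge have zero differential, so $\Om C_*K=H$ as bialgebras (compare \cite[Example 4.10]{hess}). Apply Theorem \ref{thm:counter} with $r=2$.
\end{proof}

\begin{cor}\label{cor:sharp}
If $r$ is even and $2$ is not invertible in $R$, then both parts of Theorem \ref{thm:main} fail for simply connected spaces. They fail even if the induced equivalences are replaced by arbitrary quasi-isomorphisms.
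\end{cor}

\begin{proof}
Let $S$ be the simplicial abelian group $K(\zz,1)$. There is a quasi-isomorphism from an exterior algebra on one generator to $C_*S$. Taking bar constructions shows that the chains on $\mathbb CP^\infty$ are weakly equivalent, as a coaugmented coalgebra, to their homology. The same is true of $S^1$, of $S^3\vee S^5$ and of the simplicial suspension $\Sigma\mathbb CP^2$, whose chain coalgebras are trivial. So if $Y_0$ is one of these three spaces and $Y=Y_0\vee\mathbb CP^\infty\vee\mathbb CP^\infty$, then $T\widetilde H_*(Y;R)$ is a cocommutative Hopf model of $\Sigma Y$, by (\ref{eqn:bs}).

The ring $R$ maps to a field of characteristic $2$, and chain homotopy equivalences survive extension of scalars. It therefore suffices to compare ranks over $\ff_2$. Part (1) then fails for $Y_0=S^1$, by Theorem \ref{thm:counter}.

For part (2), the choices $Y_0=\Sigma\mathbb CP^2$ and $Y_0=S^3\vee S^5$ give the same Hopf model. Split $\X(H)$ into the span of the words with no letter from $Y_0$ and the span of the remaining words. Both $\tl_r$ and $\kappa$ respect this splitting. On the first summand the two spaces have the same power maps, by Theorem \ref{thm:field}. On the second, $\kappa=0$ for $S^3\vee S^5$, since both $Q$ and $V$ kill its letters. For $\Sigma\mathbb CP^2$, the proof below shows that $\ltop_r$ has greater rank than $\tl_r$ on the second summand.
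\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
Let $H'\subset H$ be the Hopf subalgebra generated by the homology of $\mathbb P^k\vee\mathbb P^l$. It is the free algebra on classes $a_i$ and $b_j$, for $1\leq i\leq k$ and $1\leq j\leq l$. With $a_0=b_0=1$, we have $\psi a_i=\sum_ja_j\otimes a_{i-j}$, and $Va_i$ is $a_{i/p}$ if $p\mid i$ and zero otherwise. The same formulas hold for the $b_j$. No Koszul signs occur in $H'$.

\begin{lem}\label{lem:P}
There is a homogeneous $P\in H'$ with $\lambda_rP=0$ and $V\lambda_{r/p}P\neq0$.
\end{lem}

\begin{proof}
Let $\ad$ be the adjoint action of the Hopf algebra $H'$ on itself. By cocommutativity, it preserves primitives and commutes with every $\lambda_j$.

Put $L=p(n-1)$. We work in $H'[t]/(t^{L+1})$, extend all operations $t$-linearly, and write $[t^L]$ for the coefficient of $t^L$. The series $a(t)=\sum a_it^i$ is grouplike. Define a grouplike $g$ and a series $\phi$ by
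$$g=a(t),\ \ \phi=1\quad\text{if }p=2;\qquad g=a(-t)a(t)^{-1},\ \ \phi=1-a_1t\quad\text{if }p=3.$$
Put $z=g-1$. We claim that
\begin{equation}\label{eqn:order}
[t^L]\big(z^{n-1}\phi\otimes z^n\big)=0.
\end{equation}
For $p=2$, the series is divisible by $t^{2n-1}=t^{L+1}$. For $p=3$, we have $L=6$ and $z=a_1t+2a_1^2t^2+O(t^3)$. Hence $z^2\phi=a_1^2t^2+O(t^4)$ and $z^3=a_1^3t^3+O(t^5)$, which proves the claim.

The series $b(t)=\sum b_jt^j$ is grouplike modulo $t^{n+1}$. For each power $q\leq n$ of $p$, comparing coefficients in $\lambda_qb(t)=1+(b(t)-1)^q$ gives $\lambda_qb_q=b_1^q$. Put
$$v=b_1^n,\qquad v'=\ad(\phi)v,\qquad\chi=[t^L](z^{n-1}\phi),\qquad P=\ad(\chi)b_n-[t^L](v'g).$$
The elements $v$ and $v'$ are primitive, and $1+g+\cdots+g^{n-1}=z^{n-1}$. Therefore
$$\lambda_n(v'g)=\sum_{i=0}^{n-1}g^iv'g^{n-i}=\big(\ad(z^{n-1}\phi)v\big)\,(1+z^n).$$
By (\ref{eqn:order}), the coefficient of $t^L$ here is $\ad(\chi)v=\lambda_n\big(\ad(\chi)b_n\big)$. Thus $\lambda_nP=0$, and so $\lambda_rP=0$.

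The Hopf algebra map $V$ kills primitives, so $V(v'g)=0$ and $V\phi=1$. Also $Vz=a_1t^p+O(t^{2p})$, whence $V\chi=a_1^{n-1}$. Consequently
$$V\lambda_{n/p}P=\ad(a_1)^{n-1}\big(\lambda_{n/p}b_{n/p}\big)=\ad(a_1)^{n-1}\big(b_1^{n/p}\big).$$
This iterated commutator contains the monomial $a_1^{n-1}b_1^{n/p}$, so it is nonzero. It is primitive, so $\lambda_m$ multiplies it by $m\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Choose $y\in\widetilde H_*(Y_0)$ with $x=Qy\neq0$, and take $x$ as one of the free generators of $H$. All of $\widetilde H_*(Y_0)$ is primitive, and hence killed by $V$. For $b\in H'$, let $u(b)=s(yb,1)$, which is a cycle by (\ref{eqn:D}). We claim that
\begin{equation}\label{eqn:u}
\tl_ju(b)=u(\lambda_jb)\quad\text{for all }j,\qquad\kappa\,u(b)=[(x\cdot Vb)^p].
\end{equation}

Write $\psi^{(j)}b=b^1\otimes\cdots\otimes b^j$. The definition of $\tl_j$ and relation (\ref{eqn:relation}) give, respectively,
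\begin{align*}
\tl_ju(b)&=s(yb^1,b^2\cdots b^j)+\sum_{i=2}^js(b^1,\,b^2\cdots b^{i-1}\,y\,b^i\cdots b^j),\\
u(\lambda_jb)&=s(yb^1,b^2\cdots b^j)+\sum_{i=2}^js(b^i,\,b^{i+1}\cdots b^j\,y\,b^1\cdots b^{i-1}).
\end{align*}
By cocommutativity, the term $i$ of the second sum equals the term $j+2-i$ of the first. This proves the first identity. For the second, write $u(b)=s(y,b)+s(b,y)$. Expanding $s(b,y)$ by (\ref{eqn:relation}) gives terms whose second entry contains $y$ and is therefore killed by $V$. Only $s(y,b)$ contributes to $\kappa$, which proves (\ref{eqn:u}).

Take $P$ as in Lemma \ref{lem:P}, and write $V\lambda_{r/p}P=\sum\alpha_\omega\omega$ as a combination of monomials $\omega$ of $H'$. By (\ref{eqn:u}) and (\ref{eqn:additive}),
$$\tl_ru(P)=0,\qquad\kappa\,\tl_{r/p}u(P)=\sum\alpha_\omega[(x\omega)^p].$$
The cyclic words $(x\omega)^p$ are distinct. Each is nonzero in $HH_0$, since its stabilizer $\zz/p$ acts trivially over $\ff_p$. By (\ref{eqn:FV}), $\tl_r(HH_0)$ lies in the span of the cyclic words that do not contain $x$. Hence $\kappa\,\tl_{r/p}u(P)\notin\tl_r(HH_0)$.

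By Theorem \ref{thm:field}, $\ltop_r$ is block triangular on $HH_0\oplus HH_1$, and its diagonal part is $\tl_r$. In each degree its rank is therefore
$$\dim\tl_r(HH_1)+\dim\Big(\tl_r(HH_0)+\kappa\,\tl_{r/p}\big(HH_1\cap\ker\tl_r\big)\Big).$$
In the degree of $u(P)$, this exceeds the rank of $\tl_r$.
\end{proof}

\begin{ex}
In the setting of Corollary \ref{cor:symmetric},
$$P=a_2b_2+b_2a_2+a_1b_2a_1+b_2a_1^2+b_1^2a_2.$$
The class $u(P)$, of degree $6$, is killed by $\tl_2$. The topological squaring map sends it to $[(xa_1b_1)^2]+[(xb_1a_1)^2]$.
\end{ex}

\begin{rmk}
For $p=3$ and $9\mid r$, Theorem \ref{thm:field} still computes $\ltop_r$. We have not determined whether, for such an $r$ taken by itself, $\ltop_r$ is always conjugate to $\tl_r$.
\end{rmk}

\appendix
\section{The proof of Lemma \ref{lem:symmetries}}\label{app}

The relations between the $c_i$ and the $c_i'$ used below are those of the flat welded braid group, which is known to be a semidirect product of a free abelian group with $\Sigma_r$ \cite[Proposition 5.5]{bbd}. We prove directly what we need.

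\begin{proof}[Proof of Lemma \ref{lem:symmetries}]
We may assume that the monoidal category is strict. Let $\Sigma_r$ act on $x^{\otimes r}$ through $c$. For $i\neq j$, put
$$u_{ij}=\sigma\,(c_1c_1')\,\sigma^{-1},\qquad\text{where }\sigma(1)=i,\ \sigma(2)=j.$$
This is independent of $\sigma$, because $c_1c_1'$ involves only the first two factors. For the same reason, $u_{ij}$ and $u_{kl}$ commute when all four indices are distinct. Since $c_1$ and $c_1'$ are involutions, $u_{ji}=u_{ij}^{-1}$.

Naturality of $c_{x\otimes x,x}$ and of $c'_{x\otimes x,x}$ gives, for every endomorphism $f$ of $x\otimes x$,
$$c_1c_2\,(f\otimes\Id)=(\Id\otimes f)\,c_1c_2,\qquad c_1'c_2'\,(f\otimes\Id)=(\Id\otimes f)\,c_1'c_2'.$$
The first identity and its shifts show that $c_i'=c_iu_{i,i+1}$. The two together show that
$$(c_1c_2)^{-1}c_1'c_2'=u_{13}u_{23}$$
commutes with every $f\otimes\Id$, and in particular with $c_1$. Conjugating by $c_1$ yields $u_{13}u_{23}=u_{23}u_{13}$. Using the action of $\Sigma_r$ and the relation $u_{ji}=u_{ij}^{-1}$, we conclude that all the $u_{ij}$ commute. They generate an abelian group $U$, normalized by $\Sigma_r$.

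Let $\gamma=c_1\cdots c_{r-1}$. Conjugation by $\gamma$ adds $1$ to both indices of $u_{ij}$, modulo $r$. Moving the factors $u_{i,i+1}$ to the right gives
$$c_1'\cdots c_{r-1}'=\gamma\,u_{1r}u_{2r}\cdots u_{r-1,r}.$$
In the coinvariants of $\gamma$ on $U$, the element $u_{jr}$ equals $u_{r,r-j}=u_{r-j,r}^{-1}$. As $r$ is odd, the involution $j\mapsto r-j$ of $\{1,\dots,r-1\}$ has no fixed point, so $u_{1r}\cdots u_{r-1,r}$ is trivial in the coinvariants. It therefore equals $\gamma^{-1}J\gamma J^{-1}$ for some $J\in U$, and $c_1'\cdots c_{r-1}'=J\gamma J^{-1}$.
\end{proof}

\end{document}
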